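\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Ot}{\mathcal{O}^{\rm t}}
\newcommand{\Dbt}{\mathcal{D}b^{\rm t}}
\newcommand{\DRt}{{\rm DR}^{\rm t}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\Solt}{{\rm Sol}^{\rm t}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\BDC}{\mathbf{D}^{\rm b}}
\newcommand{\I}{{\rm I}}
\newcommand{\rihom}{\mathbf{R}\mathcal{I}hom}
\newcommand{\tto}{\rightsquigarrow}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bPsi}{\bm{\Psi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
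\newtheorem{maintheorem}{Theorem}

\title{{\Large Reconstruction of Non-Holonomic $\D$-Modules from Ind-Sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a coherent algebraic $\D$-module with no nonzero holonomic submodule is determined by its tempered de Rham complex, regarded merely as a complex of ind-sheaves of vector spaces. No regularity is assumed, and the complex is given neither a topology nor an auxiliary variable. The well-known failure of this statement for irregular holonomic modules is therefore a purely holonomic phenomenon. The proof combines an automatic continuity theorem on the line with an Euler transform which remains fully faithful at the generic point. As an application, differential operators in at least two variables with polynomial coefficients and irreducible principal symbols are classified, up to constant factors, by their complexes of tempered solutions.
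\end{abstract}

\section{Introduction}
All varieties below are smooth, connected and quasi-projective over $\CC$, and $\D$-modules are algebraic left modules. We write $A_n$ for the $n$-th Weyl algebra.

M.\:Kashiwara and P.\:Schapira \cite{KS01} organized the holomorphic functions of tempered growth into a complex of ind-sheaves $\Ot$. For a variety $X$, fix a smooth projective compactification $j\colon X\to\overline X$ whose boundary is a divisor. A $\D_X$-module $M$ then has a tempered de Rham complex
$$\DRt_X(M):=\Omega^{\rm t}_{\overline X}\otimes^{\rm L}_{\D_{\overline X}^{\rm an}}(j_*M)^{\rm an}\ \in\ \BDC(\I\CC_{\overline X}).$$
For coherent $M$, the tempered solution complex is $\Solt_X(M):=\DRt_X(\mathbb{D}M)[-d_X]$, where $\mathbb D$ is the duality functor and $d_X=\dim X$. For $M=A_n/A_nP$ it is the complex $\Ot\xrightarrow{P}\Ot$, with growth conditions also at infinity. From the viewpoint of the Riemann--Hilbert correspondence, the basic problem about these functors is the following.

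\begin{question}\label{question}
Which coherent $\D$-modules are determined by their tempered de Rham complexes?
\end{question}

The holonomic case has been studied in depth. Regular holonomic modules are classified by their de Rham complexes \cite{Kas84}. Ito and Sakamoto \cite{IS} recently proved that the tempered complex recognizes whether a holonomic module is regular, which settles \cite[Conj.\:6.4]{KS03}. It does not classify the irregular ones: the ordinary differential operators $\partial-1$ and $\partial-2$ have isomorphic tempered complexes (see \cite[\S\:3.4]{Sch} and \cite[\S\:6.2]{DK}). Morando \cite{Mor} studied which invariants survive on curves. D'Agnolo and Kashiwara \cite{DK} obtained a fully faithful functor on all holonomic modules by adding a variable.

For non-holonomic modules, the reconstruction theorems known to us put additional structure on the solutions. Prosmans and Schneiders \cite{PS} equip the holomorphic solution complex with its ind-Banach structure and recover the infinite-order extension $\D^\infty\otimes_\D M$, which does not determine $M$. In the $p$-adic setting, Wiersig \cite{Wie} recovers filtered coherent modules from filtered modules over period sheaves.

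We prove that, away from holonomic modules, the complex of ind-sheaves alone is enough. Call a coherent module \emph{purely non-holonomic} if it has no nonzero holonomic submodule. It may have arbitrary holonomic quotients, and no Levi condition is imposed.

\begin{maintheorem}\label{mainA}
Let $M$ and $N$ be coherent $\D_X$-modules, with $N$ purely non-holonomic. Then these two conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $M\simeq N$ as $\D_X$-modules;
\item[{\rm (ii)}] $\DRt_X(M)\simeq\DRt_X(N)$ in $\BDC(\I\CC_{\overline X})$.
\end{itemize}
\end{maintheorem}

It would not be enough to assume that $N$ is non-holonomic, as one sees by adding a free summand to the modules defined by $\partial-1$ and $\partial-2$. For an arbitrary coherent module, we show that $\DRt_X$ determines the quotient by the largest holonomic submodule. Together with \cite{IS}, this implies that a simple module can fail to be determined by $\DRt_X$ only if it is irregular holonomic.

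Theorem \ref{mainA} is deduced from a statement about morphisms, in which no continuity is assumed.

\begin{maintheorem}\label{mainB}
For coherent $\D_X$-modules $M$ and $N$, with $N$ purely non-holonomic, there are linear maps
$$\rho\colon\Hom_{\BDC(\I\CC_{\overline X})}\bigl(\DRt_X(M),\DRt_X(N)\bigr)\longrightarrow\Hom_{\D_X}(M,N)$$
with the following properties:
\begin{itemize}
\item[{\rm (i)}] $\rho(\DRt_X(f))=f$ for every $\D_X$-linear $f$;
\item[{\rm (ii)}] $\rho(\theta'\circ\theta)=\rho(\theta')\circ\rho(\theta)$ whenever both sides are defined;
\item[{\rm (iii)}] if $\theta$ is an isomorphism, then so is $\rho(\theta)$.
\end{itemize}
\end{maintheorem}

The proof has an analytic part and an algebraic part. On the line, we show that the sheaf structure forces a morphism to be continuous on some interval, and that it is then an algebraic differential operator. This is in the tradition of Peetre's theorem \cite{Pee}; for continuous endomorphisms of the sheaf of all holomorphic functions, see \cite{Ish}. Restriction to lines only gives information at generic points. We therefore first apply an Euler transform, a relative of the convolutions in \cite{Kat,Ari}, whose value at the generic point determines the whole module.

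We do not treat analytic $\D$-modules. On the affine line we also prove that $\DRt$ is fully faithful on purely non-holonomic modules, but we do not know whether $\rho$ is injective in higher dimension.

Section \ref{sec2} collects the functorial properties of $\DRt$ that we need. Section \ref{sec3} contains the key result on the line, Proposition \ref{keyprop}. The Euler transform is studied in Section \ref{sec4}, and the two main theorems are proved in Section \ref{sec5}. Applications are given in Section \ref{sec6}.

\section{Preliminaries on Tempered de Rham Complexes}\label{sec2}
The functor $\DRt_X$ is defined on bounded complexes of quasi-coherent $\D_X$-modules. We write $\theta\colon M\tto N$ for a morphism $\DRt_X(M)\to\DRt_X(N)$ in $\BDC(\I\CC_{\overline X})$, and call it a \emph{tempered morphism}. Every $\D_X$-linear morphism gives a tempered one. We always compactify $\CC^m$ by $\PP^m$, and we identify quasi-coherent $\D_{\CC^m}$-modules with $A_m$-modules. The symbols $g^*$, $g_*$ and $\otimes$ applied to $\D$-modules denote the derived operations; see \cite{HTT}.

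We use the following theorem, which rests on \cite[Thms.\:7.4.1, 7.4.6, 7.4.12]{KS01}.

\begin{theorem}[{\cite[Thms.\:1.1, 3.5]{KS16}}]\label{thm-KS}
Let $g_i\colon S\to Z_i$ $(i=1,2)$ be morphisms of projective varieties, and let $L$ be a regular holonomic $\D_S$-module. There is an isomorphism of complexes of ind-sheaves
$$\DRt_{Z_2}\bigl(g_{2*}(g_1^*M\otimes L)\bigr)\simeq
\mathbf{R}g_{2*}\rihom\bigl(\Sol_S(L),g_1^!\DRt_{Z_1}(M)\bigr)[d_{Z_1}-d_S],$$
functorial in the bounded quasi-coherent complex $M$.
\end{theorem}

The reference treats quasi-good analytic modules. It applies here because the analytification of a quasi-coherent module is quasi-good, and because analytification commutes with the three operations on projective varieties.

\begin{lemma}\label{lem-op}
Let $g\colon X\to X'$ be a morphism of varieties and $L$ a regular holonomic $\D_X$-module. The functors $g^*$, $g_*$ and $(\cdot)\otimes L$ extend linearly to tempered morphisms, compatibly with composition.
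\end{lemma}

\begin{proof}
Choose a compactification $j'\colon X\to S$ which maps to both $\overline X$ and $\overline{X'}$. Each of the three functors, say $G$, satisfies $j_*G(M)\simeq g_{2*}(g_1^*j_*M\otimes L')$, where $g_1,g_2$ are chosen among these two maps and $L'$ is $j'_*\SO_X$ or $j'_*L$. By Theorem \ref{thm-KS}, we have $\DRt\circ G\simeq G'\circ\DRt$ for a functor $G'$ on complexes of ind-sheaves. We define $G\theta$ by transporting $G'\theta$.
\end{proof}

For an $A_m$-module $M$ and $p\in\CC^m$, let $M(p):=M/\mathfrak m_pM=H^0(i_p^*M)$ be the fibre. The image of $e\in M$ in it is denoted by $e(p)$. A tempered morphism $\theta\colon M\tto N$ induces a linear map $\theta_p\colon M(p)\to N(p)$, and likewise a map on $H^0i_p^*$ for complexes. For the inclusion $i$ of a point or a line, we extend $i^*$ by taking $S$ to be its projective closure and $L=\SO_S$ in Theorem \ref{thm-KS}. Thus $G'$ is a shift of $i^!$.

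\begin{lemma}\label{lem-fibre}
Let $\theta\colon M\tto N$ be a tempered morphism of $A_m$-modules, and let $T$ be a line through $p$. Then $(i_T^*\theta)_p=\theta_p$.
\end{lemma}

\begin{proof}
Both maps are obtained from $i_p^!\theta$, so they are conjugate under an automorphism of the functor $M\mapsto M(p)$. On $A_m$, such an automorphism is an automorphism of the right module $A_m/\mathfrak m_pA_m$, hence a scalar. By naturality it is the same scalar on every module.
\end{proof}

Let $k\subset\CC$ be a countable subfield. A point of $\CC^m$ is \emph{$k$-generic} if its coordinates are algebraically independent over $k$. A property holds at \emph{very general} points if, for some such $k$, it holds at all $k$-generic points.

Write $t=(t_1,\dots,t_m)$ for the coordinates. A $\CC[t]$-module $V$ of countable dimension is of the form $\CC\otimes_kV_0$ for some $k$. Its fibre at a $k$-generic point $p$ is obtained from $k(t)\otimes_{k[t]} V_0$ through the embedding $k(t)\to\CC$, $t\mapsto p$. Hence an element of $\CC(t)\otimes_{\CC[t]} V$ has values at very general points, and is determined by them. Similarly, a homomorphism of such modules is zero (resp.~bijective) over $\CC(t)$ exactly when it is so on very general fibres.

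\section{Key Result on the Affine Line}\label{sec3}
In this section $X=\CC$ and $A=A_1=\CC[z]\langle\partial\rangle$. We fix nonzero elements $Q_1,Q_2,\ldots$ of $A$ and set
\begin{equation}\label{eq-N}
N:=\varinjlim\bigl(A\xrightarrow{\ \cdot Q_1\ }A\xrightarrow{\ \cdot Q_2\ }\cdots\bigr).
\end{equation}

\begin{proposition}\label{keyprop}
Every tempered morphism $\theta\colon A\tto N$ is induced by an $A$-linear map.
\end{proposition}

We first describe $\theta$ concretely. Set $Q_{l,l'}:=Q_l\cdots Q_{l'-1}$. For a right $A$-module $E$, the space $E\otimes_AN$ is an inductive limit of copies of $E$. Let $[e]_l$ be the class of $e$ in the $l$-th copy. Then $[e]_l=[eQ_{l,l'}]_{l'}$, and $[e]_l=0$ if and only if $eQ_{l,l'}=0$ for some $l'$.

Since $\Ot$ is concentrated in degree $0$ on a curve, $\DRt(A)$ is a sheaf on the subanalytic site of $\PP^1$. So is its ind-limit $\DRt(N)$. For both sheaves, the sections over $U$ are the sections over $U\cap\CC$. Let $U\subset\CC$ be open and subanalytic in $\PP^1$, and let $I\subset\RR$ be a bounded open interval. Morphisms from constructible complexes commute with this ind-limit, so
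$$\Hom(\CC_U,\DRt(N))=\Ot(U)\otimes_AN,\qquad
\Hom(\CC_I[-1],\DRt(N))=\Dbt(I)\otimes_AN.$$
Here $\Dbt(I)$ is the space of distributions on $I$ which extend to $\RR$; see \cite{KS96,KS01} for the case $N=A$. Functions are identified with forms, so that $u\cdot\partial=-u'$. Thus $\theta$ gives linear maps
$$\theta_U\colon\Ot(U)\to\Ot(U)\otimes_AN,\qquad\theta_I\colon\Dbt(I)\to\Dbt(I)\otimes_AN,$$
and it is determined by the $\theta_U$. These maps commute with all restrictions. This includes the restriction $\Ot(U)\to\Dbt(I)$ for $I\Subset U$, which is induced by a morphism $\CC_I[-1]\to\CC_U$.

The leading coefficients of the $Q_l$ have only countably many zeros. After a translation, we may assume that none of them is real. Proposition \ref{keyprop} follows from two lemmas.

\begin{lemma}\label{lem-local}
There are $x_0\in\RR$, an index $l$ and a differential operator $R$ with coefficients in $\SO^{\rm an}_{x_0}$ with the following property. For all $U\ni x_0$ and $u\in\Ot(U)$, the germ of $\theta_U(u)$ in $\SO^{\rm an}_{x_0}\otimes_AN$ is $[uR]_l$.
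\end{lemma}

\begin{lemma}\label{lem-global}
With this notation, $RQ_{l,l'}\in A$ for some $l'\geq l$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{keyprop}]
We subtract from $\theta$ the $A$-linear map $1\mapsto[RQ_{l,l'}]_{l'}$, and show that the difference $\theta'$ vanishes. If $U$ is connected, an element of $\Ot(U)\otimes_AN$ with one zero germ is zero, by analytic continuation. Hence $\theta'_U=0$ whenever $U$ is connected and contains $x_0$.

Now let $U$ be any connected subanalytic open set and $u\in\Ot(U)$. Choose a closed disc in $U\setminus\{x_0\}$ and cut its boundary into two closed half circles $\gamma_1,\gamma_2$. By Cauchy's formula, $u=u_1+u_2$ inside the disc, with $u_i\in\Ot(\CC\setminus\gamma_i)$. The sets $\CC\setminus\gamma_i$ are connected and contain $x_0$, so $\theta'$ kills $u_1$ and $u_2$. Thus $\theta'_U(u)$ vanishes inside the disc, and therefore on $U$.
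\end{proof}

The next proof uses a gliding hump, a classical device for local and causal operators (cf.~\cite{Pee}).

\begin{proof}[Proof of Lemma \ref{lem-local}]
Let $F_l$ be the space of distributions $h$ on $\RR$ with $hQ_{1,l}=0$, and let $F:=\bigcup_lF_l$. Since the $Q_l$ have no real singular point, $F_l$ is a finite-dimensional space of real analytic functions, and each $Q_l$ is surjective on $\Dbt(I)$. Hence $h\mapsto[h]_1$ identifies $\Dbt(I)/F$ with $\Dbt(I)\otimes_AN$.

For $u\in C_c^\infty((0,1))$, the class $\theta_{(-1,2)}(u)$ restricts to zero on $(-1,0)$. Let $Tu\in\Dbt((-1,2))$ be its unique representative which vanishes on $(-1,0)$. The map $T$ is linear. On any interval where $u$ vanishes, $Tu$ agrees with an element of $F$. In particular, if $u=0$ on $(-1,a)$, then $Tu=0$ on $(-1,a)$.

\smallskip\noindent
\emph{Step 1: continuity on an interval.}
For a nonempty open interval $J\subset(0,1)$, put
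$$\|h\|_{J,m}:=\sup\{|\langle h,\varphi\rangle| \mid \varphi\in C_c^\infty(J),\ \|\varphi\|_{C^m}\leq1\}\in[0,\infty].$$
We claim that there are $J$, $m$ and $c>0$ with
\begin{equation}\label{eq-cont}
\|Tu\|_{J,m}\leq c\|u\|_{C^m}\qquad(u\in C_c^\infty(J)).
\end{equation}
Suppose not. Take intervals $J_1,J_2,\ldots$ in $(1/4,3/4)$ with disjoint closures, ordered from left to right. We can choose $u_i\in C_c^\infty(J_i)$ inductively so that
$$\|u_i\|_{C^i}\leq2^{-i},\qquad\|Tu_i\|_{J_i,i}\geq i+\|T(u_1+\dots+u_{i-1})\|_{J_i,i}.$$
The last term is finite, because it is the norm of an element of $F$. The sum $u=\sum_iu_i$ belongs to $C_c^\infty((0,1))$. Since $\sum_{i'>i}u_{i'}$ vanishes to the left of $J_{i+1}$, we have $Tu=T(u_1+\dots+u_i)$ on $J_i$. Hence $\|Tu\|_{J_i,i}\geq i$ for all $i$. This is impossible, since $Tu$ has finite order near $[0,1]$.

\smallskip\noindent
\emph{Step 2: locality.}
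Take open intervals $J',J''\Subset J$ with $\overline{J'}$ to the left of $\overline{J''}$. Let $E$ be the Fr\'echet space of smooth functions supported in $\overline{J'}$. For $u\in E$, the distribution $Tu$ agrees to the right of the support of $u$ with an element $\tau(u)\in F$. By \eqref{eq-cont}, the linear map $\tau\colon E\to F$ is continuous for the norm $\|\cdot\|_{J'',m}$. The subspaces $\tau^{-1}(F_l)$ are therefore closed, and they cover $E$. By Baire's theorem, $\tau(E)\subset F_l$ for some $l$.

Define $S\colon C_c^\infty(J')\to\D'(J')$ by $Su:=(Tu)Q_{1,l}|_{J'}$. This map is continuous, and $Su$ vanishes both to the left and to the right of the support of $u$. Splitting $u$ at a point outside its support, we see that $S$ does not enlarge supports. Its Schwartz kernel is thus supported on the diagonal. After shrinking $J'$, we obtain
$$Su=\sum_{i=0}^rh_iu^{(i)},\qquad h_i\in\D'(J').$$
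By using a cut-off function, we deduce that
\begin{equation}\label{eq-loc}
\theta_I(u)=\Bigl[\sum_ih_iu^{(i)}\Bigr]_l
\end{equation}
for every interval $I\Subset J'$ and every $u$ which is smooth near $\overline I$.

\smallskip\noindent
\emph{Step 3: analyticity.}
For a polynomial $u$, the left side of \eqref{eq-loc} is the restriction of $\theta_\CC(u)$. Hence $(\sum_ih_iu^{(i)})Q_{l,l'}$ is real analytic on $I$ for some $l'$. So is $\sum_ih_iu^{(i)}$, since $Q_{l,l'}$ has no real singular point. Taking $u=1,z,\dots,z^r$, we find that all $h_i$ are real analytic.

Choose $x_0\in J'$ and define $R$ by $uR=\sum_ih_iu^{(i)}$. Let $U\ni x_0$ and $u\in\Ot(U)$. By \eqref{eq-loc}, the representatives of $\theta_U(u)$ and $[uR]_l$ at some finite stage agree on a real interval around $x_0$. They are holomorphic, so their germs at $x_0$ agree.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-global}]
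Take disjoint closed discs $B_1,B_2$ which do not contain $x_0$, and put $U_i:=\CC\setminus B_i$. Let $H$ be the Banach space of bounded holomorphic functions on $U_1$. Let $H_{l',q}$ be the set of $u\in H$ such that the germ $uRQ_{l,l'}$ extends to a holomorphic function $v$ on $U_1$ with
$$|v(z)|\leq q\bigl(1+|z|+{\rm dist}(z,B_1)^{-1}\bigr)^q.$$
These sets are convex and symmetric, and they are closed by Montel's theorem. By Lemma \ref{lem-local} they cover $H$ as $l'$ and $q$ run over the positive integers. So one of them is a neighborhood of $0$. Hence, for large $l'$, the operator $R':=RQ_{l,l'}$ sends $H$ into $\Ot(U_1)$. We may assume that the same holds for $U_2$.

Write $uR'=\sum_{i=0}^{r'}c_iu^{(i)}$, and let $a$ be the center of $B_1$. Applying $R'$ to $(z-a)^{-\nu}$ for $0\leq\nu\leq r'$, we get
$$\sum_{i=0}^{r'}(-\nu)(-\nu-1)\cdots(-\nu-i+1)\,(z-a)^{-i}c_i\in\Ot(U_1).$$
The numerical matrix of this system is invertible, so each $c_i$ extends to an element of $\Ot(U_1)$. Likewise it extends to an element of $\Ot(U_2)$. The two extensions agree on the connected set $U_1\cap U_2$. Thus $c_i$ is an entire function of polynomial growth, that is, a polynomial.
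\end{proof}

A purely non-holonomic $A$-module is torsion-free, hence a direct summand of a free module of finite rank. So the case $N=A$ shows that $\DRt_\CC$ is fully faithful on these modules. For higher dimensions we need the following consequence of the general case.

\begin{corollary}\label{cor-line}
Let $k\subset\CC$ be a countable subfield and $V$ a countable torsion-free $k(z)\langle\partial\rangle$-module. Put $L:=\CC\otimes_kV$. For every $\theta\colon A\tto L$ there is $e\in L$ such that
$$\theta_x(P(x))=(Pe)(x)$$
for all $P\in A$ and all $x\in\CC$ which are transcendental over $k$.
\end{corollary}

\begin{proof}
Let $K$ be the skew field of fractions of $A(k):=k[z]\langle\partial\rangle$. It is countable, so by the Ore condition it is an increasing union of modules $A(k)P_l^{-1}$. Thus $\CC\otimes_kK$ is of the form \eqref{eq-N}. The module $V$ embeds in $V':=K\otimes_{A(k)}V$, which is a countable direct sum of copies of $K$. By Proposition \ref{keyprop}, the $i$-th component of $\theta$ is given by an element $e_i\in\CC\otimes_kK$.

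For very general $x$, each nonzero $e_i$ has a nonzero value at $x$. But $\theta_x(1)$ has only finitely many nonzero components. Hence $e:=(e_i)_i$ lies in $L':=\CC\otimes_kV'$, and the required formula holds in $L'(x)$. Since $V$ has a complement in $V'$ over $k(z)$, the module $L$ has a free complement in $L'$ over $\CC\otimes_kk(z)$. The component of $e$ in this complement has zero values, so $e\in L$. Moreover, $L(x)\to L'(x)$ is injective.
\end{proof}

\section{The Euler Transform at the Generic Point}\label{sec4}
We fix $\lambda=1/3$, so that $\lambda,2\lambda\notin\ZZ$. Let $Y:=\CC^{2n}$, with coordinates $(w_i,y_i)_{1\leq i\leq n}$. Consider the regular holonomic module
$$\mathcal K:=\CC[z,w,y,h^{-1}]\,h^\lambda,\qquad h:=\prod_{i=1}^n(z_i-w_i)(y_i-z_i),$$
on $\CC^n\times Y$. With $q_1,q_2$ the two projections, we set, for an $A_n$-module $M$,
$$\bPhi M:=q_{2*}(q_1^*M\otimes\mathcal K),\qquad\bPsi M:=\CC(Y)\otimes_{\CC[Y]}\bPhi M.$$
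Let $D(Y)$ be the ring of differential operators on $Y$ with rational coefficients.

\begin{proposition}\label{prop-euler}
\begin{itemize}
\item[{\rm (1)}] The complex $\bPhi M$ is concentrated in degree $0$. The functor $\bPsi$ from $A_n$-modules to $D(Y)$-modules is exact and fully faithful.
\item[{\rm (2)}] If $N$ is purely non-holonomic, there are linear coordinates $t_1,\dots,t_{2n}$ on $Y$ such that $\bPsi N$ is torsion-free over $\CC(Y)\langle\partial_{t_i}\rangle$ for each $i$.
\end{itemize}
\end{proposition}

We treat one variable at a time. Let $F$ be a field of characteristic zero and $C$ any $F[z]\langle\partial\rangle$-module. Put $u:=z-w$, $v:=y-z$ and $s:=y-w=u+v$. We have
$$C\otimes_{F[z]}F[z,w,y,(uv)^{-1}](uv)^\lambda=\bigoplus_{a,b\in\lambda+\ZZ}C\,u^av^b,$$
and the derivation in $z$ acts on this space by
$$\nabla(cu^av^b)=(\partial c)u^av^b+a\,cu^{a-1}v^b-b\,cu^av^{b-1}.$$
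Looking at the lowest power of $v$, we see that $\nabla$ is injective. Hence
$$\Phi C:={\rm Coker}\,\nabla,\qquad\Psi C:=F(w,y)\otimes_{F[w,y]}\Phi C$$
are exact functors of $C$. The classes $[c;a,b]$ of $cu^av^b$ in $\Phi C$ satisfy
\begin{gather}
b[c;a,b-1]=[\partial c;a,b]+a[c;a-1,b],\label{eq-rel}\\
w[c;a,b]=[zc;a,b]-[c;a+1,b],\quad s[c;a,b]=[c;a+1,b]+[c;a,b+1],\label{eq-mult}\\
\partial_w[c;a,b]=-a[c;a-1,b],\quad\partial_y[c;a,b]=b[c;a,b-1].\label{eq-der}
\end{gather}

\begin{lemma}\label{lem-sub}
Let $S\subset\Phi C$ be a submodule over $F[w,y]\langle\partial_w,\partial_y\rangle$, and set
$$S':=\{c\in C\mid[c;a,b]\in S\text{ for some }a,b\}.$$
If $[c;a,b]\in S$, then $[c;a',b']\in S$ whenever $a'+b'\leq a+b$. Moreover, $S'$ is a submodule of $C$, we have $S\subset\Phi S'$, and $\partial_w,\partial_y$ are locally nilpotent on $\Phi S'/S$.
\end{lemma}

In the next lemma, the operators $w$, $y$, $\partial_w$, $\partial_y$ act on $C(\!(s)\!)s^{2\lambda}$ as $z$, $z+s$, $\partial-\partial_s$, $\partial_s$ respectively, where $z$ and $\partial$ act on the coefficients.

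\begin{lemma}\label{lem-beta}
\begin{itemize}
\item[{\rm (1)}] There are nonzero rational numbers $\kappa_{a,b}$ such that
$$\beta[c;a,b]:=\sum_{i\geq0}\kappa_{a+i,b}\,\frac{\partial^ic}{i!}\,s^{a+b+i+1}$$
defines an injective homomorphism $\beta\colon\Phi C\to C(\!(s)\!)s^{2\lambda}$. In particular, $[c;a,b]\neq0$ if $c\neq0$.
\item[{\rm (2)}] The map $\Phi C\to\Psi C$ is injective, and no nonzero element of $\Psi C$ is killed by both $\partial_w$ and $\partial_y$.
\end{itemize}
\end{lemma}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition \ref{prop-euler}]
(1) By Lemma \ref{lem-beta}, the exact functor $\Psi$ is faithful. Let $g\colon\Psi C_1\to\Psi C_2$ be linear over $F(w,y)\langle\partial_w,\partial_y\rangle$. Let $\Gamma$ be its graph and $S:=\Gamma\cap\Phi(C_1\oplus C_2)$. The module $\Phi S'/S$ embeds in $\Psi(C_1\oplus C_2)/\Gamma\simeq\Psi C_2$, so it is zero by Lemmas \ref{lem-sub} and \ref{lem-beta} (2). Thus $\Gamma=\Psi S'$. The projection $S'\to C_1$ becomes an isomorphism under $\Psi$, hence is an isomorphism. So $S'$ is the graph of a map $f$ with $\Psi f=g$, and $\Psi$ is fully faithful.

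Put $M_0:=M$. Let $M_i$ be obtained by applying $\Psi$ to $M_{i-1}$ in the variable $z_i$, over the field $F_{i-1}:=\CC(w_1,y_1,\dots,w_{i-1},y_{i-1})$. It is a module over the ring $D_i$ generated by $F_i$, the partial derivatives of $F_i$, and $z_{i'},\partial_{z_{i'}}$ for $i'>i$. Each generator $\delta$ of $D_{i-1}$ other than $z_i,\partial_{z_i}$ acts on $M_i$ with $\delta[c;a,b]=[\delta c;a,b]$.

The complex $\bPhi M$ is the iterated cone of the $n$ operators $\nabla$. It is therefore concentrated in degree $0$ and equal to the $n$-fold iterate of $\Phi$. Consequently $\bPsi M=M_n$, the functor $\bPsi$ is exact, and $\bPhi M\subset\bPsi M$. A $D_i$-linear map $M_i\to N_i$ is $\Psi f$ for a unique $F_{i-1}[z_i]\langle\partial_{z_i}\rangle$-linear $f$. For $\delta$ as above we get $[\delta fc-f\delta c;a,b]=0$, so $f$ is $D_{i-1}$-linear. Hence $\bPsi$ is fully faithful.

\smallskip
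(2) For $c\in N$ and $a,b\in(\lambda+\ZZ)^n$, let $[c;a,b]\in\bPsi N$ denote the iterated class. For a submodule $\Gamma\subset\bPsi N$, set
$$\Gamma^\flat:=\{c\in N\mid[c;a,b]\in\Gamma\text{ for some }a,b\}.$$
We apply Lemma \ref{lem-sub} successively in $z_n,\dots,z_1$. It shows that $\Gamma^\flat$ is an $A_n$-submodule, that $\Gamma\mapsto\Gamma^\flat$ commutes with finite intersections, and that $\Gamma^\flat\neq0$ if $\Gamma\neq0$. Also $0^\flat=0$ by Lemma \ref{lem-beta}.

We claim that $\bPsi N$ has no nonzero submodule of finite dimension over $\CC(Y)$. Such a submodule would contain some $e=[c;a,b]$ with $c\neq0$. Then $A_{2n}e$ is holonomic, since it lies in the direct image of a connection on a Zariski open subset. Iterating $\beta$, we map $e$ to a series $s^\gamma(\kappa c+\cdots)\in s^\gamma N[\![s_1,\dots,s_n]\!]$ with $\kappa\neq0$. On such series, $w_i$ and $\partial_{w_i}+\partial_{y_i}$ act coefficientwise as $z_i$ and $\partial_{z_i}$.

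Let $B_\bullet$ denote the Bernstein filtration, and let $P_\nu\in B_rA_n$ be such that the $P_\nu c$ form a basis of $(B_rA_n)c$. By comparing lowest terms, we see that the elements
$$s^\alpha P_\nu(w,\partial_w+\partial_y)e\in(B_{2r}A_{2n})e\qquad(|\alpha|\leq r)$$
are linearly independent. Hence $\binom{r+n}{n}\dim(B_rA_n)c=O(r^{2n})$, and $A_nc$ is holonomic. This contradicts the assumption on $N$ and proves the claim.

For a nonzero vector $\xi\in Y$, let $\Gamma_\xi$ be the set of $e\in\bPsi N$ such that $\CC(Y)\langle\partial_\xi\rangle e$ has finite dimension over $\CC(Y)$. It is a $D(Y)$-submodule. Indeed, if a subspace $E$ is finite-dimensional and stable under $\partial_\xi$, then so is $E+\partial_{\xi'}E$. If $\xi_1,\dots,\xi_{2n}$ is a basis of $Y$, an element of $\bigcap_i\Gamma_{\xi_i}$ is killed by a monic operator in each $\partial_{\xi_i}$, so it generates a finite-dimensional submodule. By the claim,
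\begin{equation}\label{eq-cap}
\Gamma_{\xi_1}^\flat\cap\dots\cap\Gamma_{\xi_{2n}}^\flat=0.
\end{equation}

Since $N$ is Noetherian, it has an essential submodule $U_1\oplus\dots\oplus U_d$ with each $U_\nu$ uniform, meaning that any two nonzero submodules of $U_\nu$ meet. If $\Gamma_\xi\neq0$, then $\Gamma_\xi^\flat$ contains a nonzero element of this sum. It contains its components as well, by the exactness of $\bPsi$. So $\Gamma_\xi^\flat\cap U_\nu\neq0$ for some $\nu$. For fixed $\nu$, the vectors $\xi$ with this property cannot span $Y$, by \eqref{eq-cap}. Hence $\Gamma_\xi=0$ outside finitely many hyperplanes. It remains to choose a basis of $Y$ outside them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sub}]
From \eqref{eq-mult} and \eqref{eq-der} we obtain
$$(s\partial_y-b)[c;a,b]=b[c;a+1,b-1],\qquad(s\partial_w+a)[c;a,b]=-a[c;a-1,b+1].$$
Together with \eqref{eq-der}, this gives the first assertion. It follows that $S'$ is a subspace. It is stable under $\partial$ and $z$ by \eqref{eq-rel} and \eqref{eq-mult}.

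By \eqref{eq-rel}, any $\sigma\in S$ is a finite sum $\sum_a[c_a;a,b]$ with a single $b$. For any $a_0$ we have
$$\bigl(\partial_w(s\partial_y-b)+(a_0+1)\partial_y\bigr)[c;a,b]=b(a_0-a)[c;a,b-1].$$
Applying such operators in succession, we can remove all terms of $\sigma$ except a chosen one. Hence every $c_a$ lies in $S'$, and $S\subset\Phi S'$. The local nilpotency follows from the first assertion and \eqref{eq-der}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-beta}]
(1) The map $\beta$ is the formal integral from $w$ to $y$. Put $\kappa_{a,b}:={\rm B}(a+1,b+1)/{\rm B}(\lambda,\lambda)$, where ${\rm B}$ is the beta function. This is a nonzero rational number, since $a$, $b$ and $a+b$ are not integers.

The Taylor map $cu^av^b\mapsto(e^{u\partial}c)u^av^b$ transforms $\nabla$, $w$, $\partial_w$, $\partial_y$ into $\partial_u-\partial_v$, $z$, $\partial-\partial_u$, $\partial_v$, where $z$ and $\partial$ act on the coefficients. It commutes with $u+v$. The map $u^av^b\mapsto\kappa_{a,b}s^{a+b+1}$ transforms both $\partial_u$ and $\partial_v$ into $\partial_s$, and $u+v$ into $s$. So the composite kills the image of $\nabla$ and induces the homomorphism $\beta$. Its kernel $S$ satisfies $S'=0$, hence $S=0$ by Lemma \ref{lem-sub}.

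(2) Both assertions are stable under extensions. So we may assume that $C$ is either torsion-free or torsion over $F[z]$. In the first case, $\beta$ embeds $\Phi C$ in $(F(z)\otimes_{F[z]}C)(\!(s)\!)s^{2\lambda}$. This is a vector space over $F(w)(\!(s)\!)\supset F(w,y)$, and $\partial_y=\partial_s$ is injective on it because $2\lambda\notin\ZZ$.

In the second case we may extend scalars to an algebraic closure of $F$. Then $C$ is a direct sum of delta modules at points $x\in F$. For such a module,
$$\Phi C=F[w,y,(x-w)^{-1},(y-x)^{-1}]\,(x-w)^\lambda(y-x)^\lambda,$$
and both assertions hold because $\lambda\notin\ZZ$.
\end{proof}

\section{Proof of Theorems \ref{mainA} and \ref{mainB}}\label{sec5}
By Lemma \ref{lem-op}, the functor $\bPhi$ acts on tempered morphisms. The main theorems will follow from the next statement.

\begin{proposition}\label{prop-affine}
Let $\theta\colon M\tto N$ be a tempered morphism of finitely generated $A_n$-modules, with $N$ purely non-holonomic. There is a unique $A_n$-linear $f\colon M\to N$ such that $(\bPhi\theta)_p=(\bPhi f)_p$ for very general $p\in Y$.
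\end{proposition}

We need a variant of the classical fact that separately rational functions are rational (cf.~\cite{Pal}).

\begin{lemma}\label{lem-rat}
Let $c$ be a function on the $k$-generic points of $\CC^m$. Suppose that, on the $k$-generic points of each line parallel to an axis, it agrees with a rational function. Then $c$ agrees with a rational function at very general points.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Choose distinct numbers $\tau_1,\tau_2,\ldots$ which are transcendental over $k$. By induction, each $c(\cdot,\tau_i)$ agrees very generally with a rational function $r_i$ of $t'=(t_1,\dots,t_{m-1})$. Choose a countable field $k_1\supset k(\tau_1,\tau_2,\ldots)$ such that all $r_i$ are defined over $k_1$ and all these equalities hold at $k_1$-generic points.

For a $k_1$-generic $p'\in\CC^{m-1}$, let $R_{p'}$ be the rational function which agrees with $c(p',\cdot)$. Then $R_{p'}(\tau_i)=r_i(p')$ for all $i$. Fix one such point, and let $d$ bound the degrees of the numerator and denominator of $R_{p'}$. Consider the linear system
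$$Q(\tau_i)r_i=P(\tau_i)\qquad(i\geq1)$$
for polynomials $P,Q$ in $t_m$ of degree at most $d$. It is defined over $k_1(t')$, and has a nonzero solution after the embedding $t'\mapsto p'$ of this field into $\CC$. Hence it has a nonzero solution over $k_1(t')$, and necessarily $Q\neq0$. For every $k_1$-generic $p'$, the rational function $Q(p',\cdot)R_{p'}-P(p',\cdot)$ vanishes at all $\tau_i$, so it is zero. Thus $c=P/Q$ at all $k_1$-generic points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-affine}]
Take coordinates $t$ on $Y$ as in Proposition \ref{prop-euler} (2). Choose a countable field $k$ over which these coordinates and a presentation of $N$ are defined. Then $\bPhi N=\CC\otimes_kV_0$ for a countable module $V_0$ over the Weyl algebra over $k$. Put $V:=k(t)\otimes_{k[t]}V_0\subset\bPsi N$, and fix a $k(t)$-basis $(e_i)$ of $V$. For $m\in\bPhi M$ and a $k$-generic point $p$, we can write uniquely
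$$(\bPhi\theta)_p(m(p))=\sum_ic_i(p)\,e_i(p),$$
where the sum is finite.

Let $T$ be the line through $p$ in the direction of $t_1$, and $k':=k(p_2,\dots,p_{2n})$. Through $t_i\mapsto p_i$ for $i\geq2$, we regard $V$ as a $k'(t_1)\langle\partial_{t_1}\rangle$-module. It is torsion-free by our choice of coordinates. There is a natural morphism $i_T^*\bPhi N\to L:=\CC\otimes_{k'}V$. It is bijective on the fibres at the points of $T$ where $t_1$ is transcendental over $k'$, and these are exactly the $k$-generic points of $Y$ lying on $T$. We apply Corollary \ref{cor-line} to the composite
$$A_1\xrightarrow{\ m|_T\ }i_T^*\bPhi M\tto i_T^*\bPhi N\longrightarrow L.$$
In view of Lemma \ref{lem-fibre}, we obtain $e_T\in L$ with
\begin{equation}\label{eq-line}
(\bPhi\theta)_x(m(x))=e_T(x),\qquad(\bPhi\theta)_x\bigl((\partial_{t_1}m)(x)\bigr)=(\partial_{t_1}e_T)(x)
\end{equation}
at all these points $x$. The same holds in the other coordinate directions.

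By the first equality and Lemma \ref{lem-rat}, each $c_i$ agrees very generally with some $r_i\in\CC(Y)$. Evaluating at one very general point, we see that only finitely many $r_i$ are nonzero. So $g(m):=\sum_ir_ie_i$ is the unique element of $\bPsi N$ such that
$$g(m)(p)=(\bPhi\theta)_p(m(p))\quad\text{for very general }p.$$
By uniqueness, $g$ is $\CC[Y]$-linear. If $T$ passes through a very general point, then $g(m)|_T$ and $e_T$ have the same values at very general points of $T$, so they coincide in $\CC(t_1)\otimes_{\CC[t_1]}L$. The second equality in \eqref{eq-line} now gives $g(\partial_{t_1}m)=\partial_{t_1}g(m)$, and similarly for the other $t_i$.

Hence $g$ extends to a $D(Y)$-linear map $\bPsi M\to\bPsi N$. By Proposition \ref{prop-euler} (1), it equals $\bPsi f$ for some $f\colon M\to N$. Since $\bPhi M$ has countable dimension, $(\bPhi\theta)_p=(\bPhi f)_p$ for very general $p$. Uniqueness follows from the faithfulness of $\bPsi$.
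\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Jouanolou's device \cite{Jou}, there is a Zariski locally trivial affine space bundle $\pi\colon\widetilde X\to X$ with $\widetilde X$ affine. Fix such a bundle and a closed embedding $i\colon\widetilde X\to\CC^n$. The functor $G:=i_*\pi^*$ is exact and fully faithful on modules. It preserves coherence, induces a bijection on submodules, and preserves and reflects holonomicity. For $i_*$ this is Kashiwara's equivalence. For $\pi^*$ it holds because, locally, $\pi^*M=M\boxtimes\CC[x_1,\dots,x_r]$, and the second factor is simple with only scalar endomorphisms. Thus $GN$ is purely non-holonomic.

For any tempered morphism $\theta$ of coherent $\D_X$-modules, put $\theta^p:=(\bPhi G\theta)_p$, using Lemma \ref{lem-op}. This is linear in $\theta$ and compatible with composition. If the target of $\theta$ is purely non-holonomic, Proposition \ref{prop-affine} gives a unique $\D_X$-linear map $\rho(\theta)$ with
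\begin{equation}\label{eq-rho}
\rho(\theta)^p=\theta^p\quad\text{for very general }p.
\end{equation}
Linearity, (i) and (ii) follow from uniqueness. If $\theta$ is an isomorphism, then $\rho(\theta)^p$ is bijective for very general $p$, so $\bPsi G\rho(\theta)$ is bijective. Since $\bPsi G$ is exact and faithful, $\rho(\theta)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The implication (i) $\Rightarrow$ (ii) holds by functoriality. The converse is Theorem \ref{mainB} (iii).
\end{proof}

\section{Applications to Coherent $\D$-Modules}\label{sec6}
We begin with what remains of Theorem \ref{mainA} for arbitrary coherent modules. Let $M_{\rm hol}$ denote the largest holonomic submodule of $M$.

\begin{corollary}\label{cor-quot}
Let $M$ and $N$ be coherent $\D_X$-modules. If $\DRt_X(M)\simeq\DRt_X(N)$, then $M/M_{\rm hol}\simeq N/N_{\rm hol}$.
\end{corollary}

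\begin{proof}
Let $\theta\colon M\tto N$ be an isomorphism, and let $q_M,q_N$ be the two quotient maps. Their targets are purely non-holonomic. Hence $\rho(q_N\theta)=fq_M$ and $\rho(q_M\theta^{-1})=gq_N$ for some maps $f,g$ between the quotients. By \eqref{eq-rho}, we have $(gfq_M)^p=(gq_N\theta)^p=q_M^p$ for very general $p$. So $gf={\rm id}$, and likewise $fg={\rm id}$.
\end{proof}

Simple non-holonomic modules exist in abundance \cite{Sta,BL}. Combining our result with that of Ito and Sakamoto, we answer Question \ref{question} for all simple modules outside the irregular holonomic class.

\begin{corollary}
Let $N$ be a simple $\D_X$-module which is not irregular holonomic. Then every coherent $M$ with $\DRt_X(M)\simeq\DRt_X(N)$ is isomorphic to $N$.
\end{corollary}

\begin{proof}
If $N$ is not holonomic, Theorem \ref{mainA} applies. Suppose that $N$ is regular holonomic. Then $M$ is holonomic by Corollary \ref{cor-quot}. Moreover, $\DRt_X(N)$ is a complex of ordinary sheaves \cite[Lem.\:7.4.11]{KS01}. By \cite[Thm.\:1]{IS}, a holonomic module whose tempered solution complex is a complex of ordinary sheaves is regular. Applying this to the dual of $(j_*M)^{\rm an}$, we find that $(j_*M)^{\rm an}$ is regular. The regular Riemann--Hilbert correspondence and GAGA then give $j_*M\simeq j_*N$.
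\end{proof}

We now turn to tempered solutions. A nonzero coherent module $M$ is Cohen--Macaulay if $\mathbb DM$ has a single nonzero cohomology module. In that case $\mathbb DM=M^*[d]$ for a module $M^*$, where $d=\dim{\rm Char}(M)-d_X$.

\begin{theorem}\label{thm-CM}
Let $M$ and $N$ be non-holonomic Cohen--Macaulay $\D_X$-modules. Then $\Solt_X(M)\simeq\Solt_X(N)$ if and only if $M\simeq N$.
\end{theorem}

\begin{proof}
Assume that the tempered solution complexes are isomorphic. Then so are the ordinary solution complexes on $X$. Their micro-supports are the characteristic varieties \cite[Thm.\:11.3.3]{KS90}, so $M$ and $N$ have the same $d>0$. Hence $\DRt_X(M^*)\simeq\DRt_X(N^*)$. For a holonomic module $H$ we have $\Hom(H,N^*)=\Hom(N,\mathbb DH[-d])=0$. Thus $N^*$ is purely non-holonomic. Theorem \ref{mainA} gives $M^*\simeq N^*$, and $M\simeq N$ by duality. The converse is clear.
\end{proof}

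For $n\geq2$, this applies to every nonzero module presented by an injective square matrix over $A_n$. For scalar operators one often recovers the operator itself.

\begin{corollary}
Let $n\geq2$, and let $P,Q\in A_n$ be operators of positive order whose principal symbols are irreducible in $\CC[z,\zeta]$. If $\Solt(A_n/A_nP)\simeq\Solt(A_n/A_nQ)$, then $Q\in\CC^\times P$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-CM}, there is an isomorphism $A_n/A_nQ\to A_n/A_nP$. Say it sends $1$ to the class of $U$, and its inverse sends $1$ to the class of $V$. The characteristic varieties agree, so the symbols $\sigma(P)$ and $\sigma(Q)$ are proportional. Choose $U$ and $V$ of minimal order in their classes. Then $\sigma(P)$ divides neither $\sigma(U)$ nor $\sigma(V)$, and hence does not divide $\sigma(VU)$. Since $VU-1\in A_nP$, this forces $VU=1$. So $U$ is a nonzero constant, and $Q\in A_nP$. Comparing symbols finishes the proof.
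\end{proof}

For example, if $n\geq3$, a polynomial potential $q$ is determined by the tempered solution complex of $\partial_1^2+\dots+\partial_n^2+q$. Likewise, the operators $\partial_1-1$ and $\partial_1-2$, whose tempered solution complexes are isomorphic on $\CC$, have non-isomorphic ones on $\CC^n$ for every $n\geq2$.

\end{document}
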